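\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[Heat transfer in a channel: a short proof]{A short proof of the temperature jump expansion for the steady Boltzmann equation in a channel}
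\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard sphere gas with small Knudsen number $\vep$ is confined between two diffusely reflecting walls at slightly different temperatures. Duan, Liu, Yang and Zhang \cite{DLYZ} proved that its steady state is described, up to $O(\vep^{1+\alpha})$ for each $\alpha<1/2$, by a compressible Navier--Stokes profile with temperature jumps and two Knudsen layers. We give a short proof of their theorem, which also reaches $\alpha=1/2$. In one dimension the dissipation controls the transport derivative of the whole remainder, so one integration from the wall bounds the remainder in $L^\infty_xL^1(|v_1|\mathrm{d}v)$. For solutions, this weak norm controls the weighted supremum norm. No macroscopic $L^p$ estimate, stochastic cycle or iterated Duhamel formula is needed. From kinetic theory we quote only the classical properties of the collision operator.
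\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings}
Consider a gas of hard spheres in a steady state between two walls at rest, placed at $x=0$ and $x=1$ and kept at temperatures $\theta_0$ and $\theta_1$. With $\vep>0$ the Knudsen number, the distribution function solves
\begin{equation}\label{BE}
v_1\pa_xF^\vep=\vep^{-1}Q(F^\vep,F^\vep),\qquad x\in(0,1),\quad v\in\R^3,
\end{equation}
where
\[
Q(f,h)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[f(u')h(v')-f(u)h(v)]\dd\omega\dd u,
\]
$v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. Let $\mu_\theta=(2\pi\theta^2)^{-1}e^{-|v|^2/2\theta}$, so that $\int_{v_1>0}v_1\mu_\theta\dd v=1$. Diffuse reflection at the wall $x=i\in\{0,1\}$ means
\begin{equation}\label{BC}
F^\vep(i,v)=\mu_{\theta_i}(v)\int_{(-1)^iu_1<0}|u_1|F^\vep(i,u)\dd u\qquad\text{for }(-1)^iv_1>0.
\end{equation}
The amount of gas is fixed by
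\begin{equation}\label{mass}
\int_0^1\int_{\R^3}F^\vep\dd v\dd x=1.
\end{equation}
As in \cite{DLYZ} we normalize $\theta_0=1$, and we write $\delta=|\theta_1-\theta_0|$.

It is convenient to restate \eqref{BC}. The incoming values of a function $F(x,v)$ form a single function $F_\inn(v)$, equal to $F(0,v)$ for $v_1>0$ and to $F(1,v)$ for $v_1<0$. Put $e_0=\mu_{\theta_0}\mathbf 1_{v_1>0}$ and $e_1=\mu_{\theta_1}\mathbf 1_{v_1<0}$. The mass flux $\int v_1F^\vep\dd v$ of a solution of \eqref{BE} does not depend on $x$. Hence \eqref{BC} is equivalent to
\begin{equation}\label{BC2}
F^\vep_\inn\in\operatorname{span}\{e_0,e_1\},\qquad \int_0^1\int_{\R^3}v_1F^\vep\dd v\dd x=0.
\end{equation}

\subsection{CNS approximation}
We first recall the expansion of \cite{DLYZ}. Its compressible Navier--Stokes (CNS) profile has zero velocity, so only the Maxwellians
\[
\CM=\CM_{\rho,\theta}=\rho\theta^{-3/2}\mu(v/\sqrt\theta),\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},
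\]
occur. For any $h$ set $\CL_hf=-Q(h,f)-Q(f,h)$. A function $f$ is \emph{microscopic} if $\int\psi f\dd v=0$ for the five collision invariants $\psi=1,v_1,v_2,v_3,|v|^2$. We write $\CL_\CM^{-1}$ for the inverse of $\CL_\CM$ on microscopic functions (Lemma \ref{lem-inv}). A change of variables gives
\begin{equation}\label{scale}
\CL_\CM\big[f(\cdot/\sqrt\theta)\big]=\rho\sqrt\theta\,(\CL_\mu f)(\cdot/\sqrt\theta).
\end{equation}
For a gas at rest with unit mass, the steady CNS system is
\begin{equation}\label{NS}
\rho\theta=P_0=\text{const},\qquad (\sqrt\theta\,\theta')'=0,\qquad \int_0^1\rho\dd x=1.
\end{equation}
By \eqref{scale}, the Chapman--Enskog corrector of $\CM=\CM_{\rho(x),\theta(x)}$ is
\begin{equation}\label{G}
G=-\CL_\CM^{-1}(v_1\pa_x\CM)=-\frac{\theta'}{\theta^{5/2}}\Phi\Big(\frac v{\sqrt\theta}\Big),\qquad
\Phi=\CL_\mu^{-1}\Big[\frac{|v|^2-5}2v_1\mu\Big].
\end{equation}
The function $\Phi$ is odd in $v_1$ and even in $v_2,v_3$. Thus $G$ carries no flux of mass or momentum, and its energy flux is a fixed multiple of $\sqrt\theta\,\theta'$. By \eqref{NS}, $v_1\pa_xG$ is microscopic.

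\subsection{Slip boundary condition}
Let $\CF(y,v)$, $y>0$, be the solution of the Milne problem
\begin{equation}\label{Milne}
\begin{gathered}
v_1\pa_y\CF+\CL_\mu\CF=0,\qquad \CF(0,v)|_{v_1>0}=\Phi,\\
\int_{\R^3}v_1\CF\dd v=0,\qquad \lim_{y\to\infty}\CF=\CF_\infty\in\operatorname{Ker}\CL_\mu
\end{gathered}
\end{equation}
(Lemma \ref{lem-Milne}). By uniqueness $\CF$ is even in $v_2,v_3$. Since its mass flux vanishes,
\[
\CF_\infty=\Big(c_1+c_2\frac{|v|^2-3}2\Big)\mu
\]
for two constants $c_1,c_2$, called $c_{\beta,1},c_{\beta,2}$ in \cite{DLYZ}. The slip conditions of Coron \cite{Cor} reduce here to the temperature jumps
\begin{equation}\label{slip}
\rho(i)\,[\theta(i)-\theta_i]=(-1)^ic_2\,\vep\,\theta'(i),\qquad i=0,1.
\end{equation}
With $d_0=x$, $d_1=1-x$ and $\FR v=(-v_1,v_2,v_3)$, the Knudsen layers are
\begin{equation}\label{B}
\FB_i(x,v)=(-1)^i\frac{\theta'(i)}{\theta_i^{5/2}}\,(\CF-\CF_\infty)\Big(\frac{\rho(i)d_i}\vep,\frac{\FR^iv}{\sqrt{\theta_i}}\Big),\qquad i=0,1.
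\end{equation}
Let $m$ be the total mass of $\FB_0+\FB_1$. The last corrector is
\begin{equation}\label{F2}
\begin{aligned}
F_2&=F_2^\perp-\frac m{\vep\rho}\CM+\frac1{P_0}\Big(\frac{m\theta}\vep-\int_{\R^3}v_1^2F_2^\perp\dd v\Big)\frac{|v|^2-3\theta}{2\theta}\CM,\\
F_2^\perp&=\CL_\CM^{-1}\big[Q(G,G)-v_1\pa_xG\big].
\end{aligned}
\end{equation}
It is even in $v_1$, and its coefficients are such that
\begin{equation}\label{F2mom}
\int_{\R^3}F_2\dd v=-\frac m\vep,\qquad \int_{\R^3}v_1^2F_2\dd v=0.
\end{equation}

\subsection{Main result}
With $(\rho,\theta)$ the solution of \eqref{NS} and \eqref{slip}, write
\begin{equation}\label{exp}
F^\vep=F_a+\vep^{1+\alpha}F_R,\qquad F_a=\CM+\vep G+\vep\FB_0+\vep\FB_1+\vep^2F_2.
\end{equation}
Let $\PP_\CM$ be the orthogonal projection of $L^2(\CM^{-1}\mathrm dv)$ onto $\operatorname{Ker}\CL_\CM$, and let $\nu(v)\sim1+|v|$ be the collision frequency of $\mu$. Fix a weight
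\[
w(v)=(1+|v|^2)^{\beta/2}e^{\varpi|v|^2},\qquad \beta\ge0,\quad 0<\varpi<\tfrac14.
\]

\begin{theorem}\label{thm}
There are positive constants $\delta_0,\vep_0,c_*,C$, depending only on $w$, with the following property. If $|\theta_1-\theta_0|\le\delta_0$ and $0<\vep\le\vep_0$, then \eqref{BE}--\eqref{mass} has exactly one solution such that $\|w(F^\vep-F_a)/\sqrt\mu\|_{L^\infty}\le c_*\vep$. Whenever $0<\alpha\le\frac12$ and $0\le\frac1p\le\frac12-\alpha$, its remainder in \eqref{exp} satisfies
\begin{equation}\label{main}
\Big\|\frac{wF_R}{\sqrt\mu}\Big\|_{L^\infty}+\vep^{-\frac1p}\Big\|\frac{\PP_\CM F_R}{\sqrt\CM}\Big\|_{L^p}+\vep^{-1-\frac1p}\Big\|\frac{\nu^{\frac12}(I-\PP_\CM)F_R}{\sqrt\CM}\Big\|_{L^2}\le C|\theta_1-\theta_0|.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{DLYZ} is the case $\beta>3$, $\varpi\le\frac18$, $\alpha<\frac12$, where one may take $p=2/(1-2\alpha)\in(2,\infty)$. Uniqueness is local, as it is there. Any bound on $\|wF_R/\sqrt\mu\|_{L^\infty}$ that is uniform in $\vep$ places $F^\vep$ in our uniqueness class once $\vep$ is small.
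\end{remark}

The Navier--Stokes limit in a slab was first proved by Esposito, Lebowitz and Marra \cite{ELM,ELM2}, with no-slip conditions and an expansion of high order; see also the survey \cite{EM}. Slip conditions are derived formally in \cite{Cor,Sone}, and \cite{DLYZ} justifies them for the present problem. The linear theory of \cite{DLYZ} follows the $L^2$--$L^\infty$ method of Guo \cite{Guo} and of Esposito, Guo, Kim and Marra \cite{EGKM,EGKM2}. After an energy estimate, the macroscopic fields are bounded in $L^p$ by means of test functions, and the $L^\infty$ bound comes from stochastic cycles and an iterated Duhamel formula. For linear existence, \cite{DLYZ} refers to the approximation scheme of \cite{EGKM,EGKM2}.

We keep the expansion and the energy estimate of \cite{DLYZ}, including its parity cancellation, and replace the rest of the linear theory by two observations.
\begin{enumerate}
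\item The dissipation bounds $\CL_\CM R$, and therefore $v_1\pa_xR$, where $R$ is the \emph{whole} remainder. Integrating in $x$ shows that $R$ stays close to its incoming values in $L^1(|v_1|\mathrm dv)$. Those values involve two unknown constants, which the mass and the mass flux determine (Lemma \ref{lem-wall}).
\item Up to an error of small norm, the integral part of $\CL_\CM$ is a smooth, compactly supported kernel applied to $v_1R$ (Lemma \ref{lem-split}). So the bound in (1) gives the weighted $L^\infty$ bound at once, and the same splitting shows that the linear problem is Fredholm (Lemma \ref{lem-sup}).
\end{enumerate}
The nonlinear problem is then a contraction in the supremum norm alone.

Several ingredients have precedents. Conserved fluxes and the separate treatment of small $|v_1|$ are traditional in one-dimensional problems \cite{BCN,GP,Mas,ELM}. Control is carried along trajectories, in a general linear setting, in \cite{DHHM}. The Fredholm alternative was applied in a slab by Cercignani and Palczewski \cite{CP}, and in convex domains by Chen, Hsia and Kawagoe \cite{CHK}. At fixed Knudsen number, Chang and Zhong \cite{CZ} recently avoided stochastic cycles by taking the wall fluxes as unknowns. The contribution here is that (1) and (2) suffice for an estimate that is uniform in $\vep$.

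Section \ref{sec2} treats the collision operator and Section \ref{sec3} the approximate solution. The linear problem is solved in Section \ref{sec4}, and Theorem \ref{thm} is proved in Section \ref{sec5}. The Appendix reproves the known result on the Milne problem with the same tools.

\smallskip
\emph{Notations.} The positive constants $C,c,\sigma$ depend only on $w$ and may change between occurrences. We always take $\vep\le1$. The symbols $\iint$ and $\|\cdot\|_{L^p}$ refer to $(0,1)\times\R^3$. For functions of $v$ we put
\[
|f|_X=\operatorname*{ess\,sup}_v\frac{w|f|}{\sqrt\mu},\qquad
\langle f,h\rangle_\CM=\int\frac{fh}\CM\dd v,\qquad |f|_\CM^2=\langle f,f\rangle_\CM,
\]
and $f^\perp=(I-\PP_\CM)f$. For functions of $(x,v)$, $\|f\|_q$ is the $L^q(0,1)$ norm of $x\mapsto|f(x,\cdot)|_X$. The norms $|\cdot|_X$ and $\|\cdot\|_\infty$ define Banach spaces $X$ and $\CX$ of measurable functions. The spaces $\nu X$ and $\nu\CX$ have the norms $|\nu^{-1}f|_X$ and $\|\nu^{-1}f\|_\infty$. Solutions are sought in
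\[
\CY=\{R\in\CX:\ v_1\pa_xR\in\nu\CX\},
\]
with the graph norm. If $R\in\CY$, then $R(\cdot,v)$ is Lipschitz for almost every $v$. Hence traces exist, and $|R(x,\cdot)|_X\le\|R\|_\infty$ for every $x\in[0,1]$.

\section{Estimates on collision operators}\label{sec2}

In this section $\CM=\CM_{\rho,\theta}$, with $(\rho,\theta)$ in a small closed disc $\CU$ centered at $(1,1)$. Since $\varpi<\frac14$, the map $(\rho,\theta)\mapsto\CM$ is smooth from $\CU$ to $X$. Since also $\varpi>0$,
\begin{equation}\label{emb}
|\nu^3f|_\CM+|\PP_\CM f|_X\le C|f|_X,\qquad |\PP_\CM f|\le C|f|_X\,\nu^2\CM.
\end{equation}

We use the following classical facts; see \cite{Gra} or \cite[Chapters 1 and 3]{Gla}. The operator $Q$ commutes with orthogonal transformations of $v$, $Q(\CM,\CM)=0$, and $\CL_hf$ is microscopic for all $f,h\in X$. The kernel of $\CL_\CM$ is spanned by the five functions $\psi\CM$, and
\begin{equation}\label{coer}
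\langle\CL_\CM f,f\rangle_\CM\ge c\,|\nu^{1/2}f^\perp|_\CM^2,
\end{equation}
uniformly on $\CU$ by \eqref{scale}. Finally,
\[
\CL_\mu f=\nu f-\int k(v,u)\sqrt{\mu(v)/\mu(u)}\,f(u)\dd u,
\]
where $k$ is smooth for $z=v-u\ne0$ and
\begin{equation}\label{grad}
|k(v,u)|\le C\big(|z|+|z|^{-1}\big)\exp\Big(-\frac{|z|^2}8-\frac{(|v|^2-|u|^2)^2}{8|z|^2}\Big).
\end{equation}

\begin{lemma}\label{lem-Q}
For $f,h\in X$,
\begin{equation}\label{Q}
|\nu^{-1}Q(f,h)|_X\le C|f|_X|h|_X,\qquad \int|\CL_\CM f|\dd v\le C|f^\perp|_\CM.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=w/\sqrt\mu$. By conservation of energy, both $W(v')W(u')$ and $W(v)W(u)$ are at least $W(v)e^{|u|^2/4}$. This gives the first bound. The change of variables $(v,u)\mapsto(v',u')$ gives $\int|Q(f,h)|\dd v\le C\int\nu|f|\dd v\int\nu|h|\dd v$. The second bound follows from $\CL_\CM f=\CL_\CM f^\perp$ and the Cauchy--Schwarz inequality.
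\end{proof}

\begin{lemma}\label{lem-split}
If $\CU$ is small enough, there is $\ell\in C_c^\infty(\R^3\times\R^3)$ such that, for all $(\rho,\theta)\in\CU$, we have $\CL_\CM=\nu-K_c-K_s$ with
\[
K_cf(v)=\int\ell(v,u)\,u_1f(u)\dd u,\qquad |\nu^{-1}K_sf|_X\le\tfrac12|f|_X.
\]
\end{lemma}

\begin{proof}
Since $2\big||v|^2-|u|^2\big|\le|z|^2+(|v|^2-|u|^2)^2/|z|^2$, the bound \eqref{grad} implies
\[
|k(v,u)|\frac{w(v)}{w(u)}\le\kappa(z):=C\big(|z|+|z|^{-1}\big)(1+|z|)^\beta e^{-(1-4\varpi)|z|^2/8},\qquad \kappa\in L^1(\R^3).
\]
Take $0\le\chi_n\le1$ in $C_c^\infty(\{u\ne v,\ u_1\ne0\})$, equal to $1$ where $|v|\le n$, $1/n\le|z|\le n$ and $|u_1|\ge1/n$. Then
\[
\sup_v\frac1{\nu(v)}\int(1-\chi_n(v,u))\,\kappa(v-u)\dd u\longrightarrow0\qquad(n\to\infty).
\]
Indeed, for $|v|>n$ the factor $1/\nu$ is small. For $|v|\le n$ we integrate $\kappa$ only over $\{|z|<1/n\}$, $\{|z|>n\}$ and a slab of width $2/n$, and these integrals tend to zero uniformly in the position of the slab.

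Fix $n$ so that the supremum is at most $\frac14$, and put $\ell=u_1^{-1}\chi_nk\sqrt{\mu(v)/\mu(u)}$. Then $K_s=(\nu-K_c-\CL_\mu)+\CL_{\mu-\CM}$ has norm at most $\frac14+C|\CM-\mu|_X\le\frac12$ from $X$ to $\nu X$.
\end{proof}

\begin{lemma}\label{lem-inv}
The operator $\CL_\CM$ is an isomorphism between the microscopic subspaces of $X$ and of $\nu X$. Its inverse depends smoothly on $(\rho,\theta)\in\CU$ in operator norm.
\end{lemma}

\begin{proof}
As maps from $X$ to $\nu X$, $\nu-K_s$ is invertible and $K_c$ is compact. So $\CL_\CM$ is Fredholm of index zero, and its range has codimension five. The range lies in the microscopic subspace of $\nu X$, and hence equals it. The microscopic subspace of $X$ is a complement of the kernel. Neither subspace depends on $\CM$, and $\CL_\CM$ is smooth in $(\rho,\theta)$ by \eqref{Q}. Thus the inverse is smooth too.
\end{proof}

\section{Approximate solutions}\label{sec3}

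Throughout this section $\delta$ and $\vep$ are small.

\subsection{Steady Navier--Stokes equations}

\begin{lemma}\label{lem-NS}
Problem \eqref{NS}, \eqref{slip} has a unique positive solution, and
\begin{equation}\label{NSest}
|(\rho-1,\theta-1)|_{C^3[0,1]}\le C\delta,\qquad |\theta(i)-\theta_i|\le C\vep\delta\quad(i=0,1).
\end{equation}
\end{lemma}

\begin{proof}
The positive solutions of \eqref{NS} are
\[
\theta=\big(a^3+(b^3-a^3)x\big)^{2/3},\qquad P_0=\tfrac13(a^2+ab+b^2),\qquad a,b>0.
\]
They satisfy $\sqrt\theta\,\theta'=2P_0(b-a)$, so \eqref{slip} becomes
\[
a^2-\theta_0=2c_2\vep\,a(b-a),\qquad \theta_1-b^2=2c_2\vep\,b(b-a).
\]
The sum of these equations is $(1+2c_2\vep)(b^2-a^2)=\theta_1-\theta_0$. Hence both right sides are $O(\vep\delta)$, and every positive solution $(a,b)$ is within $C\delta$ of $(1,1)$. This gives \eqref{NSest}. The implicit function theorem at $(a,b,\vep,\theta_1)=(1,1,0,1)$ provides exactly one such solution.
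\end{proof}

\subsection{Knudsen layers}
Let $\CM_i=\CM_{\rho(i),\theta_i}$, which is a multiple of $\mu_{\theta_i}$.

\begin{lemma}\label{lem-B}
For $i=0,1$,
\[
\vep v_1\pa_x\FB_i+\CL_{\CM_i}\FB_i=0,\qquad \int v_1\FB_i\dd v=0,\qquad |\FB_i|_X\le C\delta e^{-\sigma d_i/\vep}.
\]
In particular $|m|\le C\vep\delta$.
\end{lemma}

\begin{proof}
The identities follow from \eqref{scale} and \eqref{Milne}. For the bound, apply Lemmas \ref{lem-inv} and \ref{lem-Milne} with a fixed exponent in $(\varpi,\frac14)$ in place of $\varpi$. By uniqueness, this does not change $\Phi$ or $\CF$. For small $\delta$, the additional Gaussian decay absorbs the dilation by $\sqrt{\theta_i}$ in \eqref{B}.
\end{proof}

\subsection{Error terms}
Write $F_a=\CM+\vep H$ and $E=\vep^{-1}Q(F_a,F_a)-v_1\pa_xF_a$.

\begin{lemma}\label{lem-err}
The function $F_a\in\CY$ has total mass one and zero mass flux, and $E$ is microscopic. There is $r\in X$ such that $(F_a)_\inn+r\in\operatorname{span}\{e_0,e_1\}$, and
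\begin{equation}\label{err}
\|H\|_\infty\le C\delta,\qquad \|\nu^{-1}E\|_2+\vep\|\nu^{-1}E\|_\infty+\vep^{-1/2}|r|_X\le C\delta\vep^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{NSest}, $\|\pa_x^j\CM\|_\infty\le C\delta$ for $j=1,2,3$. Lemmas \ref{lem-Q}, \ref{lem-inv} and \ref{lem-B} then bound $G$, $\pa_xG$, $\pa_x^2G$, $F_2$, $\pa_xF_2$ and $H$ by $C\delta$ in $\CX$, and show that $F_a\in\CY$. The total mass is one by \eqref{NS} and \eqref{F2mom}, and no term of $F_a$ carries a mass flux.

The equations satisfied by $G$, $\FB_i$ and $F_2$ give
\[
E=\sum_{i=0,1}\CL_{\CM_i-\CM}\FB_i+\vep\big[Q(H,H)-Q(G,G)\big]-\vep^2v_1\pa_xF_2.
\]
The collision terms are microscopic. So is the last term, because $\int v_1\psi F_2\dd v=0$ for every collision invariant $\psi$, by parity and \eqref{F2mom}. Since $|\CM-\CM_i|_X\le C\delta(d_i+\vep)$ and $H-G=\FB_0+\FB_1+\vep F_2$, we get from \eqref{Q}, with a smaller $\sigma$,
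\[
|\nu^{-1}E|_X\le C\delta\vep\big(e^{-\sigma d_0/\vep}+e^{-\sigma d_1/\vep}+\vep\big).
\]
This proves the bounds on $E$.

Now let $x=i$, $(-1)^iv_1>0$ and $\xi=v/\sqrt{\theta_i}$. The map $\theta\mapsto\theta^{-5/2}\Phi(\cdot/\sqrt\theta)$ is smooth into $X$, by \eqref{G} and Lemma \ref{lem-inv}. Using $|\theta(i)-\theta_i|\le C\vep\delta$, we find, with errors measured in $X$,
\begin{align*}
\CM&=\CM_i+\rho(i)[\theta(i)-\theta_i]\,\theta_i^{-5/2}\,\frac{|\xi|^2-3}2\mu(\xi)+O(\delta\vep^2),\\
\vep G+\vep\FB_i&=-(-1)^i\vep\,\theta'(i)\,\theta_i^{-5/2}\,\CF_\infty(\xi)+O(\delta\vep^2),\\
\vep\FB_{1-i}+\vep^2F_2&=O(\delta\vep^2).
\end{align*}
In the sum, the terms containing $|\xi|^2-3$ cancel by \eqref{slip}. What remains is a multiple of $\mu_{\theta_i}$ plus an error $O(\delta\vep^2)$, which we call $-r$.
\end{proof}

\section{Linear problem}\label{sec4}

Let $\CM$ be the local Maxwellian of Lemma \ref{lem-NS}. In view of \eqref{BC2}, we look for $R\in\CY$ and $\lambda=(\lambda_0,\lambda_1)\in\R^2$ such that
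\begin{equation}\label{lin}
\left\{
\begin{aligned}
&v_1\pa_xR+\vep^{-1}\CL_\CM R=g,\\
&R_\inn=\lambda_0e_0+\lambda_1e_1+r,\\
&\textstyle\iint R=\iint v_1R=0.
\end{aligned}\right.
\end{equation}
We abbreviate
\begin{gather*}
A=\|R\|_\infty,\qquad D=\frac1\vep\Big\|\frac{\nu^{1/2}R^\perp}{\sqrt\CM}\Big\|_{L^2},\\
N=\|\nu^{-1}g\|_2+\vep\|\nu^{-1}g\|_\infty+\vep^{-1/2}|r|_X.
\end{gather*}

\begin{proposition}\label{prop}
Let $\delta$ and $\vep$ be small. For every microscopic $g\in\nu\CX$ and every $r\in X$, problem \eqref{lin} has a unique solution $(R,\lambda)$, and $A+D\le CN$.
\end{proposition}

In the next two lemmas $(R,\lambda)$ is any solution with such data. Its mass flux is constant because $g$ is microscopic, so
\begin{equation}\label{flux}
\int v_1R(x,v)\dd v=0\qquad\text{for all }x\in[0,1].
\end{equation}

\subsection{$L^2$-estimate}

\begin{lemma}\label{lem-energy}
We have $D\le C(N+\delta A)$.
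\end{lemma}

\begin{proof}
Put $J(x)=\int v_1R^2\CM^{-1}\dd v$. Multiply the equation by $R/\CM$ and integrate; all integrals converge by \eqref{emb}. We obtain
\[
\frac1\vep\int_0^1\langle\CL_\CM R,R\rangle_\CM\dd x=\int_0^1\langle g,R^\perp\rangle_\CM\dd x-\frac12\iint\frac{v_1\pa_x\CM}{\CM^2}R^2+\frac{J(0)-J(1)}2.
\]
The left side is at least $c\vep D^2$ by \eqref{coer}. The first term on the right is at most $C\vep DN$.

By \eqref{flux}, $\PP_\CM R$ is even in $v_1$. In the second term we may therefore replace $R^2$ by $R^2-(\PP_\CM R)^2=R^\perp(R+\PP_\CM R)$. Since $|v_1\pa_x\CM|\le C\delta\nu^3\CM$, that term is at most
\[
C\delta\int_0^1|R^\perp|_\CM\,|\nu^3(R+\PP_\CM R)|_\CM\dd x\le C\vep D\,\delta A.
\]

By \eqref{flux} again, $J(0)$ does not change if we subtract from $R(0,\cdot)$ a multiple of $\CM(0,\cdot)$, such as $\lambda_0\mu_{\theta(0)}$. We do so and drop the nonpositive contribution of $v_1<0$:
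\[
J(0)\le\int_{v_1>0}\frac{v_1}{\CM(0,v)}\big[r+\lambda_0(\mu_{\theta_0}-\mu_{\theta(0)})\big]^2\dd v\le C\big(|r|_X+\vep\delta A\big)^2.
\]
Here we used \eqref{NSest} and $|\lambda_0|\le C(A+|r|_X)$. The same bound holds for $-J(1)$. Altogether $D^2\le CD(N+\delta A)+C(N+\delta A)^2$, and the lemma follows.
\end{proof}

\subsection{Integration from the walls}

\begin{lemma}\label{lem-wall}
For every $\eta\in(0,1)$,
\[
|R_\inn|_X+\sup_x\int|v_1R|\dd v\le C\eta A+C\eta^{-1}(N+D).
\]
\end{lemma}

\begin{proof}
Let $U=R-\lambda_0e_0-\lambda_1e_1$. Then $U_\inn=r$ and $\pa_xU=\pa_xR$, so
\[
|v_1U(x,v)|\le|v_1r(v)|+\int_0^1\big|g-\vep^{-1}\CL_\CM R\big|(s,v)\dd s.
\]
Integrating in $v$ and using the second bound in \eqref{Q}, we get
\begin{equation}\label{U1}
\sup_x\int|v_1U|\dd v\le C(N+D).
\end{equation}
Moreover $U=R-R_\inn+r$, so $\|U\|_\infty\le2A+N$. Treating $|v_1|<\eta$ and $|v_1|\ge\eta$ separately gives
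\begin{equation}\label{U2}
\sup_x\int|U|\dd v\le C\eta A+C\eta^{-1}(N+D).
\end{equation}
The two constraints in \eqref{lin} read
\[
\lambda_0-\lambda_1=-\iint v_1U,\qquad \sqrt{\frac\pi{2\theta_0}}\,\lambda_0+\sqrt{\frac\pi{2\theta_1}}\,\lambda_1=-\iint U.
\]
Hence $|\lambda|$ also obeys the bound in \eqref{U2}. Together with \eqref{U1}, this proves the lemma.
\end{proof}

\subsection{Weighted $L^\infty$ estimate}
The next lemma uses only Lemma \ref{lem-split}. It holds for every $\vep>0$ and every $\CM$ with continuous parameters $(\rho,\theta):[0,1]\to\CU$.

\begin{lemma}\label{lem-sup}
Let $T=\vep v_1\pa_x+\CL_\CM$. Every $R\in\CY$ satisfies
\begin{equation}\label{sup}
\|R\|_\infty\le2|R_\inn|_X+2\|\nu^{-1}TR\|_\infty+C\sup_x\int|v_1R|\dd v.
\end{equation}
The map $R\mapsto(TR,R_\inn)$ from $\CY$ to $\nu\CX\times X$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
For $v_1>0$, the solution of $\vep v_1\pa_xR+\nu R=h$ is
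\[
R(x,v)=e^{-\frac{\nu x}{\vep v_1}}R_\inn(v)+\int_0^x\frac\nu{\vep v_1}e^{-\frac{\nu(x-s)}{\vep v_1}}\,\frac{h(s,v)}\nu\dd s.
\]
This is an average of $R_\inn(v)$ and of values of $h(\cdot,v)/\nu$, and the same is true for $v_1<0$. Thus the transport problem is uniquely solvable in $\CY$, with $\|R\|_\infty\le|R_\inn|_X+\|\nu^{-1}h\|_\infty$. Now $T+K_c=\vep v_1\pa_x+\nu-K_s$, and $\nu^{-1}K_s$ has norm at most $\frac12$. By a Neumann series, $R\mapsto((T+K_c)R,R_\inn)$ is an isomorphism, and
\[
\|R\|_\infty\le2|R_\inn|_X+2\|\nu^{-1}(T+K_c)R\|_\infty.
\]
Since $|\nu^{-1}K_cf|_X\le C\int|v_1f|\dd v$, this proves \eqref{sup}.

It remains to see that $K_c:\CY\to\nu\CX$ is compact. We have
\[
\pa_xK_cR=\int\ell(v,u)\,u_1\pa_xR(x,u)\dd u,\qquad \ell\in C_c^\infty.
\]
So $K_c$ maps the unit ball of $\CY$ to functions that are uniformly bounded, uniformly Lipschitz in $(x,v)$, and supported in one compact subset of $[0,1]\times\R^3$. The Arzel\`a--Ascoli theorem applies.
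\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
A solution has $TR=\vep g$, so the three lemmas give
\[
A\le C\eta A+C\eta^{-1}(N+\delta A).
\]
Choose first $\eta$ and then $\delta$ small. Then $A\le CN$, and $D\le CN$ by Lemma \ref{lem-energy}.

For existence, consider the map
\[
(R,\lambda)\longmapsto\Big(TR,\ R_\inn-\lambda_0e_0-\lambda_1e_1,\ \iint R,\ \iint v_1R\Big)
\]
from $\CY\times\R^2$ to $\nu\CX\times X\times\R^2$. It differs from $(R,\lambda)\mapsto(TR,R_\inn,\lambda)$ by an operator of finite rank, so it is Fredholm of index zero. It is injective by the estimate just proved, applied with $g=0$ and $r=0$. Hence it is bijective.
\end{proof}

\section{Justification of the expansion}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $E$, $H$ and $r$ from Lemma \ref{lem-err}. By that lemma and \eqref{BC2}, $F^\vep=F_a+R$ solves \eqref{BE}--\eqref{mass} if and only if $R$ solves \eqref{lin}, for some $\lambda$, with the microscopic source
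\[
g(R)=E-\CL_HR+\vep^{-1}Q(R,R).
\]
For $R\in\CX$, let $\CS R$ be the solution of \eqref{lin} with data $g(R)$ and $r$. On the ball $\|R\|_\infty\le c_*\vep$, the bounds \eqref{Q} and \eqref{err} give
\begin{equation}\label{lip}
\|\nu^{-1}(g(R)-g(\tilde R))\|_\infty\le C(\delta+c_*)\|R-\tilde R\|_\infty.
\end{equation}
Since $\|\cdot\|_2\le\|\cdot\|_\infty$, Proposition \ref{prop} and \eqref{err} yield
\[
\|\CS R-\CS\tilde R\|_\infty\le C(\delta+c_*)\|R-\tilde R\|_\infty,\qquad \|\CS0\|_\infty\le C\delta\vep^{3/2}.
\]
Choose $c_*$ and then $\delta_0$ so that $C(\delta_0+c_*)\le\frac12$ and $C\delta_0\le\frac12c_*$. Then $\CS$ is a contraction of the ball into itself. Its unique fixed point satisfies $\|R\|_\infty\le2\|\CS0\|_\infty\le C\delta\vep^{3/2}$.

By \eqref{err} and \eqref{lip} with $\tilde R=0$, the data $g(R)$, $r$ have $N\le C\delta\vep^{3/2}$. Proposition \ref{prop} gives
\[
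\|R\|_\infty+\frac1\vep\Big\|\frac{\nu^{1/2}R^\perp}{\sqrt\CM}\Big\|_{L^2}\le C\delta\vep^{3/2}.
\]
Finally, $\|\PP_\CM R/\sqrt\CM\|_{L^p}\le C\|R\|_\infty$ for all $p\in[2,\infty]$, by \eqref{emb}. Since $F_R=\vep^{-1-\alpha}R$, the left side of \eqref{main} is at most $C\delta\vep^{\frac12-\alpha-\frac1p}\le C\delta$.
\end{proof}

\section{Appendix}

The following result is known \cite{BCN,GP,Wu}. It is needed to define the expansion, and it is quoted without proof in \cite{DLYZ}. We include a proof for completeness. It combines the energy argument of Bardos, Caflisch and Nicolaenko with Lemma \ref{lem-sup}, and does not use Section \ref{sec3}.

\begin{lemma}\label{lem-Milne}
For any datum $\Phi\in X$, problem \eqref{Milne} has a unique solution that is bounded in $X$ and converges in $X$. It satisfies $|\CF(y)-\CF_\infty|_X\le Ce^{-\sigma y}|\Phi|_X$.
\end{lemma}

\begin{proof}
Here $\CM=\mu$, and we may assume $|\Phi|_X\le1$. For a bounded solution of $v_1\pa_y\CF+\CL_\mu\CF=0$ on an interval, put $J(y)=\int v_1\CF^2\mu^{-1}\dd v$. By \eqref{coer},
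\begin{equation}\label{J}
-J'\ge c\,|\nu^{1/2}\CF^\perp|_\mu^2.
\end{equation}
If $J\le0$ at the left end and $J\ge0$ at the right end, then $\CF^\perp=0$, and $\CF$ is an element of $\operatorname{Ker}\CL_\mu$ independent of $y$.

\emph{Uniqueness.} Suppose $\Phi=0$. Then $J(0)\le0$. Also $J(\infty)=0$, since $\CF_\infty$ has no mass flux and is thus even in $v_1$. So $\CF$ is an element of the kernel that vanishes for $v_1>0$, and $\CF=0$.

\emph{A finite slab.} On $(0,2n)$, zero incoming data give $J(0)\le0\le J(2n)$, and so $\CF=0$. By the Fredholm property in Lemma \ref{lem-sup}, with $\vep=1/(2n)$, there is exactly one solution with incoming data $\Phi(|v_1|,v_2,v_3)$. By uniqueness it is invariant under $(y,v)\mapsto(2n-y,\FR v)$, so $\CF(n,\cdot)$ is even in $v_1$. Hence $J(n)=0$, and the conserved fluxes $\int v_1\psi\CF\dd v$ vanish for $\psi=1,v_2,v_3,|v|^2$. In particular $\PP_\mu\CF/\mu$ is a combination of these four functions, and therefore
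\[
J=\int v_1(\CF^\perp)^2\mu^{-1}\dd v\le-CJ'.
\]
As $J(0)\le C$, we get $0\le J(y)\le Ce^{-2\sigma y}$ on $[0,n]$. Now \eqref{Q}, \eqref{J} and the Cauchy--Schwarz inequality on unit intervals give
\begin{equation}\label{tail}
\int_y^n\!\int|v_1\pa_y\CF|\dd v\dd s=\int_y^n\!\int|\CL_\mu\CF|\dd v\dd s\le Ce^{-\sigma y}.
\end{equation}
By \eqref{tail} at $y=0$ and the symmetry, integration from the walls gives $\int|v_1\CF|\dd v\le C$ on $[0,2n]$. Then \eqref{sup} gives $|\CF(y)|_X\le C$, uniformly in $y$ and $n$.

\emph{The half-line.} Let $n\to\infty$ and take a weak-$*$ limit along a subsequence. The limit is bounded in $X$. It satisfies the equation, the boundary condition and the flux condition, which pass to the limit in weak form, and it satisfies \eqref{tail} with $n=\infty$. So there is $\CF_\infty\in X$ with
\[
\int|v_1|\,|\CF(y)-\CF_\infty|\dd v\le Ce^{-\sigma y}.
\]
By dominated convergence, $|\CF(y)-\CF_\infty|_\mu\to0$. Thus $\CL_\mu\CF(y)\to\CL_\mu\CF_\infty$ in $L^1(\R^3)$ by \eqref{Q}, and \eqref{tail} forces $\CL_\mu\CF_\infty=0$.

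\emph{Decay.} Estimate \eqref{sup} holds for bounded functions on the half-line, with the same proof: for $v_1<0$ one integrates from $+\infty$, and there is no incoming term. For $0<\tau\le\sigma$, apply it to $Z=e^{\tau\min(y,n)}(\CF-\CF_\infty)$, which satisfies $(v_1\pa_y+\CL_\mu)Z=\tau\mathbf 1_{y<n}v_1Z$. We obtain
\[
\sup_y|Z|_X\le C+C\tau\sup_y|Z|_X.
\]
Fix $\tau$ small, let $n\to\infty$, and rename $\tau$ as $\sigma$.
\end{proof}

\end{document}
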